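\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\emp}{[\,]}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\id}{\mathsf{I}}
\newcommand{\dec}[1]{\rightsquigarrow_{#1}}
\newcommand{\rn}[1]{(\mathtt{#1})}
\newcommand{\aI}{(\to_{\mathtt I})}
\newcommand{\aE}{(\to_{\mathtt E})}
\newcommand{\aIe}{(\to_{\mathtt I\emp})}
\newcommand{\aEe}{(\to_{\mathtt E\emp})}

\title{Inhabitation for Non-idempotent Intersection Types\\ by Simultaneous Goals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bucciarelli, Kesner and Ronchi Della Rocca studied inhabitation in six
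non-idempotent intersection type systems. We give a short, self-contained
proof that it is decidable in all six. The algorithms search for one term
satisfying a finite family of typings, and their completeness is an induction
on the size of that family in which only head redexes are contracted. For
three of the systems the original argument relies on claims that we refute by
examples. Our proof does not use them.
\end{abstract}

\section{Introduction}

The \emph{inhabitation problem} of a type system asks, for an environment
$\Gamma$ and a type $\sigma$, whether some term $t$ satisfies
$\Gamma\vdash t:\sigma$. It is undecidable for idempotent intersection
types~\cite{Urz99}. Bucciarelli, Kesner and Ronchi Della
Rocca~\cite{BKR14,BKR18} showed that dropping idempotency changes the answer.
Their basic system is the system $\Hs$ of Gardner and de
Carvalho~\cite{Gar94,dC18}, which characterizes head normalization. They also
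treat its extension $\Hs_w$ with weakening, and four systems $\Hs_{e,w}$,
$\Hs_e$, $\Ss$, $\Ss_w$ characterizing strong normalization. We prove their
main result in the following form.

\begin{thm}\label{t:main}
Inhabitation is decidable in $\Hs$, $\Hs_w$, $\Hs_{e,w}$, $\Hs_e$, $\Ss$ and
$\Ss_w$. More precisely, given $(\Gamma,\sigma)$ one can compute:
\begin{enumerate}
\item in $\Hs$ and $\Hs_w$, a finite set of approximate normal forms such that
every instance of one of them is an inhabitant, and every inhabitant reduces
to such an instance;
\item in $\Hs_{e,w}$, the finite set of all normal inhabitants, to one of
which every inhabitant reduces;
\item in $\Hs_e$, $\Ss$ and $\Ss_w$, an inhabitant whenever one exists.
\end{enumerate}
\end{thm}

The difficulty is that an argument of type $[\rho_1,\dots,\rho_k]$ must be a
single term having all $k$ types. In~\cite{BKR18} the $k$ types are inhabited
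separately by partial terms, which are then tested for compatibility and
joined. We keep the $k$ goals together. A common solution of a non-empty
family of goals reduces at the head to an abstraction or to a term
$x\,u_1\cdots u_n$. Either shape turns the family into smaller families, and
one induction concludes.

\paragraph{\bf Interest of the proof}
The proof for $\Hs$ in~\cite{BKR18} uses typed positions, subject reduction in
arbitrary contexts, normal derivations, the approximant of a derivation, joins
of approximants with their monotonicity properties, and a mutual induction on
three kinds of judgement. Ours needs none of these. It consists of three
lemmas of a few lines each and Theorem~\ref{t:H}, and it yields the same set
of approximants (Remark~\ref{r:same}). Systems $\Hs_w$ and $\Hs_{e,w}$ follow
with almost no change.

The other three systems take more work, because the argument given for them
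in~\cite{BKR18} is not correct. It reduces $\Hs_e$ to $\Hs_{e,w}$ and $\Ss$ to
$\Ss_w$, but these systems do not inhabit the same typings. Moreover its
algorithm for $\Ss_w$ rejects some inhabited typings. Section~\ref{s:ex} gives
the counterexamples. We treat the three systems together, by the same
induction as for $\Hs$, applied to goals that are only partly specified.

\paragraph{\bf Related work}
Searching by the shape of the term goes back to the algorithm for simple
types~\cite{BY79}. Searching on a family of judgements with a common subject
is known from idempotent intersection types. The closest algorithm to ours is
Ku\'smierek's for rank two~\cite{Kus07}; see also~\cite{Urz09}. Dudenhefner
and Rehof~\cite{DR17} obtain decidability by bounding the number of
simultaneous judgements through a multiset notion of dimension, and
Ehrhard~\cite{Ehr20} represents families of non-idempotent typings of one term
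by proofs in an indexed logic. The method of~\cite{BKR18} has been extended to
pattern matching~\cite{BKR21} and to the bang calculus~\cite{AGK23}.

\paragraph{\bf Non-idempotent intersection types}
The two quantitative facts we use are known, and we prove both. Derivations
shrink under head reduction~\cite{dC18}, and goals shrink during proof
search~\cite{BKR18}. One can also reach decidability for $\Hs$ from the fact
that a typing bounds the size of its normal derivations~\cite{dC18,Acc23}.
That route has to normalize whole derivations, prove the bound, and then
decide the typing of the candidate terms. Here one recursion does the work of
all three steps. In Section~\ref{s:open}, the use of an erasing redex to
consume assumptions comes from~\cite{BKR18}, and the split of an environment
into a counted and an uncounted part is familiar from linear logic
programming~\cite{HM94}. No result from the literature is assumed.

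\paragraph{\bf Organization of the paper}
Section~\ref{s:prelim} fixes notation. Section~\ref{s:hn} proves part~1 of
Theorem~\ref{t:main}, and Section~\ref{s:sn} proves parts~2 and~3.
Section~\ref{s:concl} concludes.

\section{Preliminaries}\label{s:prelim}

\paragraph{\bf The $\lambda$-calculus}
Terms $t,u,v::=x\mid\lambda x.t\mid tu$ are taken up to renaming of bound
variables. We write $\fv(t)$ for the free variables of $t$, $u\{v/z\}$ for
substitution, and $\id$ for $\lambda x.x$. Every term has exactly one of the
shapes
\[
\lambda x.u,\qquad x\,u_1\cdots u_n,\qquad (\lambda z.u)\,v\,w_1\cdots w_m
\qquad(n,m\ge0).
\]
The \emph{head step} takes a term of the third shape to
$u\{v/z\}\,w_1\cdots w_m$.

\paragraph{\bf Approximate normal forms}
These are given by $a::=\Omega\mid N$ and
$N::=\lambda x.N\mid x\,a_1\cdots a_n$. A term $t$ is an \emph{instance} of
$a$, written $a\le t$, if it arises from $a$ by replacing each occurrence of
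$\Omega$ with some term, capture being allowed.

\section{Systems characterizing head normalization}\label{s:hn}

\begin{defi}
\emph{Types} are $\sigma,\tau,\rho::=\alpha\mid A\to\tau$, where $\alpha$ is a
base type and $A$ is a finite multiset of types. An \emph{environment}
$\Gamma$ maps variables to finite multisets of types, and its domain
$\dom(\Gamma)=\{x\mid\Gamma(x)\ne\emp\}$ is finite. Environments are added
pointwise, $x:A$ maps $x$ to $A$ and all other variables to $\emp$, and
$\Gamma\setminus x$ resets $x$ to $\emp$. System $\Hs$ is given in
Figure~\ref{f:H}. The \emph{size} of a derivation is its number of rule
instances.
\end{defi}

\begin{figure}[ht]
\[
\frac{}{x:[\rho]\vdash x:\rho}\,\rn{var}\qquad
\frac{\Gamma\vdash t:\tau}{\Gamma\setminus x\vdash\lambda x.t:\Gamma(x)\to\tau}\,\aI
\]
\[
\frac{\Gamma\vdash t:[\rho_k]_{k\in K}\to\tau\qquad(\Delta_k\vdash u:\rho_k)_{k\in K}}
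{\Gamma+\sum_{k\in K}\Delta_k\vdash tu:\tau}\,\aE
\]
\caption{System $\Hs$}\label{f:H}
\end{figure}

The auxiliary rule of~\cite{BKR18} that collects the premises for $u$ has been
merged into $\aE$. The set $K$ may be empty, and then $u$ is arbitrary.

\begin{lem}[Head step]\label{l:step}
If $t$ goes to $t'$ by a head step, every derivation of $\Gamma\vdash t:\sigma$
yields a smaller derivation of $\Gamma\vdash t':\sigma$.
\end{lem}

\begin{proof}
The rules applying $w_1,\dots,w_m$ can be left as they are, so assume
$t=(\lambda z.u)v$. Above its last two rules, the derivation consists of a
derivation $\Pi$ of $\Gamma_0+z:[\rho_k]_{k\in K}\vdash u:\sigma$, with
$z\notin\dom(\Gamma_0)$, and derivations $\Pi_k$ of $\Delta_k\vdash v:\rho_k$,
where $\Gamma=\Gamma_0+\sum_k\Delta_k$. Rename so that $z$ and the bound
variables of $u$ are distinct and occur neither in $v$ nor in the $\Delta_k$.

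Since environments add up, the axioms for $z$ in $\Pi$ are exactly one axiom
$z:[\rho_k]\vdash z:\rho_k$ for each $k\in K$. Replace it with $\Pi_k$,
substitute $v$ for $z$ in the other subjects, and update the environments.
This derives $\Gamma\vdash u\{v/z\}:\sigma$. Nothing has been duplicated, and
the last two rules are gone.
\end{proof}

\subsection{The role of simultaneous goals}

\begin{defi}\label{d:dec}
A \emph{goal} is a pair $(\Gamma,\sigma)$, and a \emph{problem} is a finite
family of goals $G=(\Gamma_i,\sigma_i)_{i\in I}$. A term $t$ \emph{solves} $G$
if $\Gamma_i\vdash t:\sigma_i$ for all $i\in I$. A \emph{non-empty} problem
can be \emph{decomposed} into subproblems in two ways.
\begin{itemize}
\item If every $\sigma_i$ is an arrow $A_i\to\tau_i$ and $x$ is in no
$\dom(\Gamma_i)$, then
$G\dec{\lambda x}(\Gamma_i+x:A_i,\ \tau_i)_{i\in I}$.
\item Given $x$ and $n\ge0$, suppose that every $\Gamma_i$ is written as
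\begin{equation}\label{e:head}
\Gamma_i\;=\;x:[A_{i1}\to\dots\to A_{in}\to\sigma_i]\;+\;
\sum_{j=1}^n\ \sum_{\rho\in A_{ij}}\Delta_{ij\rho}.
\end{equation}
Then $G\dec{x}(G_1,\dots,G_n)$, where
$G_j=(\Delta_{ij\rho},\rho)_{i\in I,\ \rho\in A_{ij}}$.
\end{itemize}
Here and below, an index ranging over a multiset ranges over its occurrences.
\end{defi}

Thus $G_j$ gathers everything that any of the goals requires of the $j$-th
argument of $x$.

\begin{lem}[Inversion]\label{l:inv}
Let $G$ be a non-empty problem.
\begin{enumerate}
\item For $x$ in no $\dom(\Gamma_i)$, the term $\lambda x.u$ solves $G$ iff
$G\dec{\lambda x}G'$ and $u$ solves $G'$.
\item The term $x\,u_1\cdots u_n$ solves $G$ iff there is a decomposition
$G\dec{x}(G_1,\dots,G_n)$ such that each $u_j$ solves $G_j$.
\end{enumerate}
\end{lem}

\begin{proof}
A derivation for $\lambda x.u$ ends with $\aI$. A derivation for
$x\,u_1\cdots u_n$ is an axiom for $x$ followed by $n$ instances of $\aE$, and
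\eqref{e:head} is the sum of the environments of that axiom and of the
premises for the $u_j$. Apply this to each goal.
\end{proof}

\subsection{The inhabitation algorithm}

Figure~\ref{f:alg} presents the algorithm as a deductive system. A proof of
$a\Vdash G$ is a \emph{run} on $G$ with \emph{output} $a$. Outputs are
approximate normal forms, and the name chosen for $x$ in $\rn{Abs}$ is
immaterial.

\begin{figure}[ht]
\[
\frac{G\text{ is empty}}{\Omega\Vdash G}\,\rn{Empty}\qquad
\frac{G\dec{\lambda x}G'\qquad a\Vdash G'}{\lambda x.a\Vdash G}\,\rn{Abs}
\]
\[
\frac{G\dec{x}(G_1,\dots,G_n)\qquad(a_j\Vdash G_j)_{1\le j\le n}}
{x\,a_1\cdots a_n\Vdash G}\,\rn{Head}
\]
\caption{The algorithm for $\Hs$}\label{f:alg}
\end{figure}

\begin{exa}\label{x:run}
Let $\Gamma=f:[[\beta_1,\beta_2]\to\gamma]+x:[\emp\to\beta_1,\ [\alpha]\to\beta_2]+y:[\alpha]$.
Decomposing $(\Gamma,\gamma)$ on $f$ can give the problem with the two goals
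\[
(x:[\emp\to\beta_1],\ \beta_1),\qquad(x:[[\alpha]\to\beta_2]+y:[\alpha],\ \beta_2).
\]
Decomposing this on $x$ leaves the single goal $(y:[\alpha],\alpha)$. The
output is $f(xy)$. The algorithm of~\cite{BKR18} builds $x\Omega$ and $xy$
separately and then joins them.
\end{exa}

Put $|\alpha|=1$ and $|A\to\tau|=|A|+|\tau|+1$. The size of a multiset, an
environment or a problem is the sum of the sizes of the types it lists.

\begin{lem}[Termination]\label{l:term}
Subproblems of $G$ are smaller than $G$. The set of outputs on $G$ is finite
and computable.
\end{lem}

\begin{proof}
The first decomposition removes one arrow from each goal. In the second,
\eqref{e:head} gives $|G_j|\le\sum_i|\Gamma_i|<|G|$. There are finitely many
decompositions, and they can be listed: \eqref{e:head} selects one type from
each $\Gamma_i$ and distributes the remaining ones. So the outputs are
computed by recursion on $|G|$.
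\end{proof}

\begin{thm}[Soundness and completeness for $\Hs$]\label{t:H}\leavevmode
\begin{enumerate}
\item If $a\Vdash G$ and $a\le t$, then $t$ solves $G$.
\item If $t$ solves $G$, then $t$ reduces to an instance of some $a\Vdash G$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Every term solves the empty problem. The rest is an induction on the run,
using Lemma~\ref{l:inv} from right to left.

(2) Induct on $|G|$. If $G$ is empty, take $a=\Omega$. Otherwise perform head
steps on $t$ as long as possible. By Lemma~\ref{l:step}, each step gives a
solution of $G$ with smaller derivations. There is at least one derivation, so
we stop at a solution $\lambda x.u$ or $x\,u_1\cdots u_n$. By
Lemma~\ref{l:inv}, $u$ or the $u_j$ solve the subproblems of a decomposition
of $G$. By induction they reduce to instances of outputs on those subproblems.
Apply $\rn{Abs}$ or $\rn{Head}$.
\end{proof}

Every approximate normal form has an instance, so a goal is inhabited iff it
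has an output. This proves Theorem~\ref{t:main} for $\Hs$.

\begin{rem}\label{r:same}
The algorithm of~\cite{BKR18} returns the approximants $\mathcal A(\Pi)$.
Here $\Pi$ is a derivation of the goal that types no redex, and
$\mathcal A(\Pi)$ is its subject with the maximal untyped subterms replaced by
$\Omega$. Our outputs are the same. Indeed, take one derivation for each goal
of $G$, with a common subject $t$ and no typed redex, and replace by $\Omega$
the maximal subterms typed in none of them. By induction on $t$, the proof of
Lemma~\ref{l:inv} shows that the result is an output. Conversely, since
$\Omega$ is output exactly on empty problems, the derivations built in
Theorem~\ref{t:H}(1) leave untyped exactly the parts of $t$ that replace an
$\Omega$.
\end{rem}

\subsection{Adding weakening}\label{s:weak}

System $\Hs_w$ replaces $\rn{var}$ with the axiom
$\Theta+x:[\rho]\vdash x:\rho$. We call the arbitrary environment $\Theta$ its
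\emph{surplus}. Enlarging the surplus of the leftmost axiom, after renaming
bound variables, shows:
\begin{itemize}
\item[(W)] a derivation of $\Gamma\vdash t:\sigma$ gives one of
$\Gamma+\Delta\vdash t:\sigma$ of the same size.
\end{itemize}
Lemma~\ref{l:step} still holds. In its proof, each $\rho_k$ now either is the
type given to $z$ by an axiom, or lies in the surplus of an axiom. In the
second case put $\Delta_k$ in place of $z:[\rho_k]$ in that surplus. In the
first case replace the axiom with $\Pi_k$ as before, and add the updated
surplus of the axiom to $\Pi_k$ by (W).

Add an arbitrary summand $\Theta_i$ to the right-hand side of~\eqref{e:head}.
The proofs of Lemmas~\ref{l:inv} and~\ref{l:term} and of Theorem~\ref{t:H}
then apply to $\Hs_w$ as they stand. This completes part~1 of
Theorem~\ref{t:main}.

\section{Systems characterizing strong normalization}\label{s:sn}

A type is \emph{$\emp$-free} if the empty multiset does not occur in it. The
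four remaining systems of~\cite{BKR18} are defined with the rules of
Figure~\ref{f:sn}.
\begin{itemize}
\item $\Hs_{e,w}$ is $\Hs_w$ restricted to $\emp$-free types.
\item $\Hs_e$ is $\Hs$ restricted to $\emp$-free types, together with $\aIe$.
\item $\Ss$ and $\Ss_w$ are $\Hs$ and $\Hs_w$ respectively, with $\aE$
restricted to $K\ne\emptyset$, together with $\aEe$.
\end{itemize}
When working in $\Hs_{e,w}$ or $\Hs_e$, ``type'' always means $\emp$-free
type.

\begin{figure}[ht]
\[
\frac{\Gamma\vdash t:\tau\qquad x\notin\dom(\Gamma)}
{\Gamma\vdash\lambda x.t:[\rho]\to\tau}\,\aIe\qquad
\frac{\Gamma\vdash t:\emp\to\tau\qquad\Delta\vdash u:\rho}
{\Gamma+\Delta\vdash tu:\tau}\,\aEe
\]
\caption{Rules for erasing functions ($\rho$ is arbitrary)}\label{f:sn}
\end{figure}

\subsection{Forbidding the empty multiset}

For $\Hs_{e,w}$, run the algorithm for $\Hs_w$. All types met in a run are
subexpressions of the input types, hence $\emp$-free. So no subproblem is
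empty, and the outputs are normal terms without $\Omega$. For the same reason,
the derivations built in Theorem~\ref{t:H}(1) belong to $\Hs_{e,w}$.
Conversely, an inhabitant in $\Hs_{e,w}$ is one in $\Hs_w$, so it reduces to
an output by Theorem~\ref{t:H}(2). In particular, every normal inhabitant is
an output. This is part~2 of Theorem~\ref{t:main}.

\subsection{Typing erased arguments}\label{s:open}

In this subsection the system is $\Hs_e$, $\Ss$ or $\Ss_w$. Property (W) holds
in $\Ss_w$. Every application rule has at least one premise for its argument,
so an induction on derivations gives:
\begin{itemize}
\item[(R)] if $\Gamma\vdash t:\sigma$, then $\fv(t)\subseteq\dom(\Gamma)$,
with equality in $\Hs_e$ and $\Ss$.
\end{itemize}

\begin{lem}[Head step]\label{l:step2}
Let $\Pi$ derive $\Gamma\vdash t:\sigma$, where
$t=(\lambda z.u)\,v\,w_1\cdots w_m$ goes to $t'$ by a head step.
\begin{enumerate}
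\item If the system is $\Ss_w$ or $z\in\fv(u)$, then $\Gamma\vdash t':\sigma$
has a derivation smaller than $\Pi$.
\item Otherwise $\Gamma=\Gamma'+\Delta$, where $\Gamma'\vdash t':\sigma$ has a
derivation smaller than $\Pi$ and $\Delta\vdash v:\rho$ for some $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose the redex is typed by $\aI$ and $\aE$. Then $z$ is in the domain of
the environment of $u$, so by (R) we are in case~1. The construction of
Lemma~\ref{l:step} and Section~\ref{s:weak} applies, and the renaming made
there preserves the side condition of $\aIe$.

If instead $\aIe$ or $\aEe$ is used, then $z\notin\fv(u)$ by (R), and $v$ has
exactly one premise $\Delta\vdash v:\rho$. Replace the subderivation for the
redex with the one for $u$. In $\Ss_w$, restore $\Delta$ by (W).
\end{proof}

An erased argument must be typed, but its type does not matter. Neither do the
types of the variables it abstracts. We let goals leave these unspecified.

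\begin{defi}
An \emph{open goal} is a triple $(X,\Gamma,\sigma)$, where $X$ is a finite set
of variables disjoint from $\dom(\Gamma)$, and $\sigma$ is a type or the
symbol $*$. A term $t$ \emph{solves} it if
\[
\Gamma+\Xi\vdash t:\sigma'\quad\text{for some $\Xi$ and $\sigma'$ with
$\dom(\Xi)\subseteq X$ and $\sigma\in\{\sigma',*\}$.}
\]
From now on a \emph{problem} is a non-empty finite family
$G=(X_i,\Gamma_i,\sigma_i)_{i\in I}$ of open goals. Its size is
$|G|=\sum_i(|\Gamma_i|+|\sigma_i|)$, with $|{*}|=0$. It is \emph{blank} if
every $\sigma_i$ is $*$.
\end{defi}

An ordinary goal is the case $X=\emptyset$, $\sigma\ne*$. Blank problems can
be decided outright.

\begin{lem}\label{l:blank}
Let $G$ be blank. In $\Ss_w$ it is solved by $t_G=\id$. In $\Hs_e$ and $\Ss$,
let $x_1,\dots,x_m$ list $\bigcup_i\dom(\Gamma_i)$. Then $G$ has a solution
iff every $X_i\cup\dom(\Gamma_i)$ contains all the $x_l$, and in that case it
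is solved by $t_G=\lambda w.\,w\,x_1\cdots x_m$, with $w$ fresh.
\end{lem}

\begin{proof}
For $\Ss_w$ use (W). In the other systems, (R) gives
$\dom(\Gamma_i)\subseteq\fv(t)\subseteq X_i\cup\dom(\Gamma_i)$ for any
solution $t$ and all $i$, so the condition is necessary. If it holds, solve
goal $i$ by giving $w$ the type $B_1\to\dots\to B_m\to\alpha$, where
$B_l=[\alpha]$ if $x_l\in X_i$ and $B_l=\Gamma_i(x_l)$ otherwise.
\end{proof}

\begin{defi}\label{d:dec2}
A \emph{non-blank} problem $G$ can be decomposed in three ways.
\begin{itemize}
\item Suppose each $\sigma_i$ is an arrow or $*$, and $x$ is fresh. Then
$G\dec{\lambda x}G'$, where $G'$ replaces each goal $(X,\Gamma,A\to\tau)$ with
$(X,\Gamma+x:A,\tau)$, and each goal $(X,\Gamma,*)$ with
$(X\cup\{x\},\Gamma,*)$.

\item Suppose $\Gamma_i=\Gamma'_i+\Delta_i$ for each $i$, with some $\Delta_i$
non-empty. Then $G\dec{\mathrm e}(G_1,G_2)$, where
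$G_1=(X_i,\Gamma'_i,\sigma_i)_{i\in I}$ and $G_2=(X_i,\Delta_i,*)_{i\in I}$.

\item Choose $x$ and $n\le|G|$. For each $i$, choose $\Gamma'_i$ and multisets
$L_{i1},\dots,L_{in}$ in one of two ways:
\begin{itemize}
\item[(a)] $\Gamma_i=\Gamma'_i+x:[A_1\to\dots\to A_n\to\tau]$ with
$\sigma_i\in\{\tau,*\}$, and $L_{ij}$ is $A_j$ if $A_j\ne\emp$ and $[*]$
otherwise;
\item[(b)] $x\in X_i$, $\Gamma'_i=\Gamma_i$, and each $L_{ij}$ consists of
between $1$ and $|G|$ copies of $*$.
\end{itemize}
Write $\Gamma'_i=\Theta_i+\sum_j\sum_{\rho\in L_{ij}}\Delta_{ij\rho}$, with
$\Theta_i$ empty unless the system is $\Ss_w$. Then
$G\dec{x}(G_1,\dots,G_n)$, where
$G_j=(X_i,\Delta_{ij\rho},\rho)_{i\in I,\ \rho\in L_{ij}}$.
\end{itemize}
\end{defi}

The algorithm consists of $\rn{Abs}$ and $\rn{Head}$, read with these
decompositions, and the two rules of Figure~\ref{f:alg2}. Its outputs are
terms.

\begin{figure}[ht]
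\[
\frac{G\text{ is blank and has a solution}}{t_G\Vdash G}\,\rn{Blank}\qquad
\frac{G\dec{\mathrm e}(G_1,G_2)\quad t_1\Vdash G_1\quad t_2\Vdash G_2\quad z\text{ fresh}}
{(\lambda z.t_1)\,t_2\Vdash G}\,\rn{Erase}
\]
\caption{The additional rules for $\Hs_e$, $\Ss$ and $\Ss_w$}\label{f:alg2}
\end{figure}

\begin{lem}[Termination]\label{l:term2}
Subproblems of $G$ are smaller than $G$. The set of outputs on $G$ is finite
and computable.
\end{lem}

\begin{proof}
A non-blank problem has some $\sigma_i\ne*$. So $\dec{\lambda x}$ removes an
arrow, and the subproblems of $\dec{x}$, as well as the second subproblem of
$\dec{\mathrm e}$, have size at most $\sum_i|\Gamma_i|<|G|$. The first
subproblem of $\dec{\mathrm e}$ loses a non-empty $\Delta_i$. All choices
range over finite sets that can be listed, and Lemma~\ref{l:blank} decides the
premise of $\rn{Blank}$.
\end{proof}

\begin{thm}[Soundness and completeness for $\Hs_e$, $\Ss$ and $\Ss_w$]\label{t:S}\leavevmode
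\begin{enumerate}
\item If $t\Vdash G$, then $t$ solves $G$.
\item If $G$ has a solution, then it has an output.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Induct on the run, and fix a goal $i$. Rule $\rn{Blank}$ is
Lemma~\ref{l:blank}. For $\rn{Abs}$ apply $\aI$, or $\aIe$ if the system is
$\Hs_e$ and $x$ is not in the domain of the environment; the latter happens
only when $\sigma_i=*$. For $\rn{Erase}$ apply $\aIe$ and $\aE$ in $\Hs_e$,
and $\aI$ and $\aEe$ in $\Ss$ and $\Ss_w$.

For $\rn{Head}$, the induction hypothesis types the $j$-th argument once for
each element of $L_{ij}$. In case~(a), start from the axiom giving $x$ the
selected type, with surplus $\Theta_i$, and apply $\aE$ or $\aEe$ for each
argument. In case~(b), do the same with the type $B_1\to\dots\to B_n\to\tau$,
where $B_j$ collects the types obtained for the $j$-th argument and $\tau$ is
any type with $\sigma_i\in\{\tau,*\}$. This extra assumption on $x$ is allowed
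because $x\in X_i$.

(2) Induct on $|G|$. Blank problems are covered by $\rn{Blank}$. For $G$
non-blank, it suffices to find a decomposition whose subproblems all have
solutions. Choose a solution $t$ and derivations $\Pi_i$ of
$\Gamma_i+\Xi_i\vdash t:\sigma'_i$ witnessing this, \emph{of least total
size}. Note that any splitting of $\Gamma_i+\Xi_i$ into a sum gives a
splitting of $\Gamma_i$, by deleting the variables of $X_i$.

\emph{Case $t=\lambda x.u$}, with $x$ fresh. Every $\sigma'_i$ is an arrow, so
$G\dec{\lambda x}G'$. In $\Ss$ and $\Ss_w$ every $\Pi_i$ ends with $\aI$, so
$u$ solves $G'$. In $\Hs_e$ the term $tx$ solves $G'$, by $\aE$ and axioms for
$x$.

\emph{Case $t=(\lambda z.u)\,v\,w_1\cdots w_m$.} Which case of
Lemma~\ref{l:step2} applies does not depend on $i$, and case~1 contradicts
minimality. Case~2 gives splittings $\Gamma_i=\Gamma'_i+\Delta_i$ such that
$t'$ solves $G_1=(X_i,\Gamma'_i,\sigma_i)_i$ with smaller derivations, and $v$
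solves $G_2=(X_i,\Delta_i,*)_i$. By minimality $G_1\ne G$. So some $\Delta_i$
is non-empty, and $G\dec{\mathrm e}(G_1,G_2)$.

\emph{Case $t=x\,u_1\cdots u_n$.} Each $\Pi_i$ is an axiom for $x$ followed by
$n$ application rules. If $x\notin X_i$, the type of that axiom comes from
$\Gamma_i(x)$, and we select it as in~(a). If $x\in X_i$, let $L_{ij}$ have
one $*$ for each premise for $u_j$ in $\Pi_i$, as in~(b). The surplus of the
axiom and the environments of these premises, with $X_i$ deleted, give
$\Theta_i$ and the $\Delta_{ij\rho}$. Then $u_j$ solves $G_j$. It remains to
check the two bounds by $|G|$ in Definition~\ref{d:dec2}.

Call a premise for some $u_j$ in $\Pi_i$ \emph{idle} if its
$\Delta_{ij\rho}$ is empty. At most $|G|$ premises are not idle. Suppose that
$x\in X_i$ and that $u_j$ has at least two premises in $\Pi_i$. Then none of
them is idle. Otherwise we could delete it, together with the corresponding
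element in the type of $x$, which changes only $\Xi_i$ and makes $\Pi_i$
smaller. As $|G|\ge1$, this gives the bound in~(b).

If $x\notin X_i$ for some $i$, then $n\le|\Gamma_i|\le|G|$. If $x\in X_i$ for
all $i$, then every $u_j$ has a non-idle premise in some $\Pi_i$. Otherwise we
could delete $u_j$ from $t$, together with the $j$-th multiset in each type of
$x$, and obtain a solution with smaller derivations. So again $n\le|G|$.
\end{proof}

Applied to the single goal $(\emptyset,\Gamma,\sigma)$, Lemma~\ref{l:term2}
and Theorem~\ref{t:S} prove part~3 of Theorem~\ref{t:main}.

\subsection{Two counterexamples}\label{s:ex}

Nothing above depends on this subsection. It explains why
Section~\ref{s:open} cannot be replaced by the arguments
of~\cite[Section~4]{BKR18}. Those arguments repair a derivation by changing
its subject locally, but the same subterm may be typed by several premises
that need different changes.

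\begin{exa}[Weakening adds inhabited typings]
It is claimed in~\cite[Sections~4.1 and~4.2]{BKR18} that $\Hs_e$ inhabits the
same typings as $\Hs_{e,w}$, and $\Ss$ the same as $\Ss_w$. Let
\[
\Gamma=f:\bigl[\,[\,[\alpha]\to\alpha,\ [\alpha,\beta]\to\alpha\,]\to\gamma\,\bigr].
\]
Then $\Gamma\vdash f\,\id:\gamma$ in $\Hs_{e,w}$ and in $\Ss_w$. We show that
there is no output on $(\emptyset,\Gamma,\gamma)$ in $\Hs_e$ or $\Ss$, hence
no inhabitant by Theorem~\ref{t:S}.

A problem containing a goal $(\emptyset,\emptyset,\delta)$, with $\delta$ a
base type, has no output: only $\rn{Erase}$ can apply, and its first
subproblem keeps that goal. So a run must begin with $\rn{Head}$ on $f$. It
must continue with $\rn{Abs}$, reaching the goals
$(\emptyset,x:[\alpha],\alpha)$ and $(\emptyset,x:[\alpha,\beta],\alpha)$. Now
$\rn{Abs}$ does not apply, and $\rn{Head}$ cannot use up $\beta$. By
Lemma~\ref{l:blank}, $\rn{Erase}$ must remove something from both
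environments, which leaves the goal $(\emptyset,\emptyset,\alpha)$.
\end{exa}

\begin{exa}[An erased argument need not be the identity]
The algorithm for $\Ss_w$ in~\cite[Section~4.2]{BKR18} looks only for
derivations in which every argument typed by $\aEe$ is $\id$. Let $\Gamma$ be
as in Example~\ref{x:run}. Then $\Gamma+y:[\alpha]\vdash f(xy):\gamma$ in
$\Ss_w$, and even in $\Ss$: the term $xy$ has type $\beta_1$ by $\aEe$ and
type $\beta_2$ by $\aE$. That algorithm must choose the head $f$ and then
produce the same argument for $\beta_1$ and for $\beta_2$. It can produce only
$x\,\id$ for the first and only $xy$ for the second, so it returns nothing.
\end{exa}

\section{Conclusion}\label{s:concl}

All six systems are decided by a search on families of goals with a common
subject. Completeness rests on two facts: head steps shrink derivations, and
the other two shapes of a term shrink the problem. Weakening adds one summand
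to the rule for the head variable. Typing erased arguments adds unspecified
types and a rule that discards assumptions in all goals at once. The examples
of Section~\ref{s:ex} show that the goals of a family cannot be adjusted
independently of one another.

\end{document}
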